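\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RE}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hh}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}

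\begin{document}

\title{The KPZ Equation on the Real Line without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that pathwise solutions to the KPZ equation on the real line are unique without any condition at infinity, and we find all initial data for which they exist. Every solution $h$ on $(0,\tau)\times\RR$ has an initial trace $\mu=\lim_{t\downarrow0}e^{h(t,x)}dx$, which determines it. A nonzero Radon measure is such a trace if and only if $\int e^{-x^2/2t}\mu(dx)<\infty$ for all $t<\tau$. The solution depends continuously on $\mu$ and on the enhanced noise. The main tool is a change of variables, adapted to the scale $1/|x|$, that turns the equation into a classical one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this work is to find all solutions $h\colon(0,\tau)\times\RR\to\RR$ of the Kardar--Parisi--Zhang (KPZ) equation
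\begin{equation}\label{eq:kpz}
(\partial_t-\hh\partial_x^2)h=\hh(\partial_xh)^2+\xi ,
\end{equation}
where $\xi$ is a space-time white noise and the square is renormalised. We impose no condition on $h$ as $|x|\to\infty$ or as $t\downarrow0$.

Equation \eqref{eq:kpz} was proposed in \cite{KPZ} to describe a growing interface. For a long time it was understood only through the Cole--Hopf transform, that is, by defining $h$ as the logarithm of the It\^o solution to the stochastic heat equation \cite{BG}. Hairer \cite{Hai13,Hai14} gave a direct, pathwise meaning to the equation on the torus, and a paracontrolled theory was developed in \cite{GIP,GP17}. On the line, Hairer and Labb\'e \cite{HL} solved the linear equation pathwise, while energy solutions \cite{GP18} give an intrinsic formulation near stationarity.

The pathwise theory of \eqref{eq:kpz} on the line is due to Perkowski and Rosati \cite[Theorem 3.19]{PR}. Their initial condition is a Brownian motion with drift plus a H\"older function of sublinear growth. Their solution is unique among those whose remainder, after removing explicit functionals of the noise, grows sublinearly. Zhang, Zhu and Zhu \cite{ZZZ} avoided the Cole--Hopf transform and obtained polynomial weights for the higher norms, again for sublinear remainders. The recent global results of \cite{BPSV,SS} allow more general nonlinearities, in unweighted spaces and on the torus respectively.

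Much larger initial data are allowed in the It\^o theory. For a Radon measure $\mu\ge0$ on $\RR$ let
\begin{equation}\label{eq:Tstar}
T_*(\mu)=\sup\Big\{t>0:\int e^{-x^2/2t}\mu(dx)<\infty\Big\},\qquad\sup\emptyset=0 .
\end{equation}
Chen and Dalang \cite{CD} solved the stochastic heat equation when $T_*(\mu)=\infty$. Alberts, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{AJRS} showed that the integral of its Green function against $\mu$ explodes at time $T_*(\mu)$. These results describe one particular function. They do not say whether \eqref{eq:kpz} has other solutions, possibly living longer, nor whether that function is stable under perturbations of the enhanced noise.

We show that the pathwise theory extends to this optimal class, and that there are no other solutions (Theorem \ref{thm:main}). For almost every realisation of the noise, the map
\[
h\longmapsto\mu=\lim_{t\downarrow0}e^{h(t,x)}dx
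\]
is a bijection from the set of all solutions on $(0,\tau)\times\RR$ onto the set of nonzero Radon measures with $T_*(\mu)\ge\tau$. In particular, a continuous function $\bar h$ is the initial value of a solution on $[0,\tau)$ if and only if $\int e^{\bar h(x)-x^2/2t}dx<\infty$ for all $t<\tau$, and this solution is unique. No lower bound and no H\"older regularity of $\bar h$ are needed, and the narrow wedge $\mu=\delta_0$ is included. We also characterise convergence of solutions when the trace and the enhanced noise both vary. The result is deterministic and covers all the data of \cite{PR}, so the growth condition in their uniqueness statement can be dropped.

Uniqueness without growth conditions fails for the heat equation. It holds for \emph{positive} solutions, by a theorem of Widder \cite{Wid}, and $e^h$ is positive. Widder's theorem was extended to variable and unbounded coefficients in \cite{Aro,AB,IM}, by combining a Harnack inequality with a uniqueness theorem in a growth class. We follow that scheme. The difficulty is that it requires control of the Gaussian tails, whereas the pathwise estimates of \cite{HL,PR} lose a factor which is exponential in a power of the local size of the noise.

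Our starting point is that Gaussian tails near a point $x$ are governed by the equation at the length scale $1/\jb x$. The enhanced noise grows so slowly that it is small at this scale. This allows us to construct a global change of variables after which $e^h$, up to a fixed factor, solves a classical equation. Its diffusivity is $1+o(1)$, its drift is $o(|x|)$ and its potential is $o(x^2)$. Explicit barriers then give Gaussian bounds with the sharp constant.

Removing a singular drift by a change of variables is Zvonkin's idea \cite{Zvo}. It was used for singular Hamilton--Jacobi--Bellman equations in \cite{ZZZ,BPSV}. A cutoff scale that depends on the position appears in \cite{GH,ZZZ}. We define the singular product by rough integration in space, as in \cite{Hai13,DD}, because this definition is local.

\subsection{Structure}
Section \ref{sec:prelim} collects the tools. In Section \ref{sec:kpz} we define solutions, reduce the equation to a classical one (Proposition \ref{prop:reduction}) and prove the main result, Theorem \ref{thm:main}. We also show that our assumptions on the growth of the noise cannot be relaxed by any power. The classical equation is studied in Section \ref{sec:linear}, which is independent of Section \ref{sec:kpz}. Appendix \ref{app:data} relates our setting to that of \cite{PR}, and Appendix \ref{app:schauder} proves a Schauder estimate.

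\begin{remark}
We use the Cole--Hopf transform for the reduced equation, so we claim nothing for the general Hamiltonians of \cite{ZZZ,BPSV}. Our continuity statement is qualitative, while that of \cite{PR} is a Lipschitz estimate on a smaller class. We use no It\^o calculus and do not revisit the identification of pathwise and It\^o solutions.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Local H\"older Norms}
Fix $T>0$ and $\alpha\in(1/3,1/2)$. We write $\LL=\partial_t-\hh\partial_x^2$, and $p_t$, $P_t$ for its heat kernel and semigroup. Let
\[
\jb z=(1+z^2)^{1/2},\qquad r_z=1/\jb z,\qquad B(z,r)=[z-r,z+r].
\]
Note that $r_z\le2r_{z'}$ if $|z-z'|\le1$. A function of $(t,x)$ is called \emph{H\"older} if it is $\alpha$-H\"older for the parabolic distance $|t-s|^{1/2}+|x-y|$. We set
\[
\|g\|_{z,r}=\sup_{[0,T]\times B(z,r)}|g|+r^\alpha\cdot\big(\text{H\"older constant of $g$ on }[0,T]\times B(z,r)\big).
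\]
Spatial increments are written $\delta g(x,y)=g(t,y)-g(t,x)$, with $t$ suppressed. For a function $\Xi(t;x,y)$ let
\[
[\Xi]_{\gamma;z,r}=\sup_{t\in[0,T]}\ \sup_{x\ne y\in B(z,r)}\Big(\frac r{|y-x|}\Big)^\gamma|\Xi(t;x,y)|,\qquad [g]_{\gamma;z,r}=[\delta g]_{\gamma;z,r}.
\]
In a product $g\,\Xi$ the function $g$ is evaluated at $(t,x)$. These norms are invariant under parabolic scaling, and $[\Xi]_{\gamma;z,\ve r}\le\ve^\gamma[\Xi]_{\gamma;z,r}$ for $\ve\le1$. A prime never denotes an ordinary derivative.

\subsection{Extended Data and Rough Integrals}
In the next definition $U$ is the explicit rough part of the solution, $\UU$ plays the role of $\int_x^y(Z(w)-Z(x))\,dU(w)$, and $\partial_xA$ is the remaining forcing.

\begin{definition}\label{def:data}
\emph{Extended data} are a tuple $\DD=(U,Z,\UU,A,f)$ of continuous functions, $\UU$ on $[0,T]\times\RR^2$ and the others on $[0,T]\times\RR$, such that
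\[
\LL Z=\partial_x^2U,\qquad Z(0)=0,\qquad \UU(x,y)-\UU(x,w)-\UU(w,y)=\delta Z(x,w)\,\delta U(w,y),
\]
and such that the following function, in which all norms are taken at $(z,r_z)$, is locally bounded:
\[
\omega(z)=[U]_\alpha+[Z]_\alpha+[\UU]_{2\alpha}+r_z\|f\|+r_z[\delta A-f\delta U]_{2\alpha}.
\]
The data are \emph{admissible} if $\omega$ is bounded, and \emph{tame} if moreover $\omega(z)\to0$ as $|z|\to\infty$. We write $\DD^n\to\DD$ if all components converge locally uniformly and $\sup_n\omega^n$ is bounded and vanishes at infinity.
\end{definition}

One can go from $0$ to $x$ in $O(\jb x^2)$ steps, of length at most $r_z$ at position $z$. Each step changes $U$ by at most $\omega(z)$. Hence, as $|x|\to\infty$,
\begin{equation}\label{eq:growthU}
U(0,x)=O(x^2)\ \text{ for admissible data},\qquad U(0,x)=o(x^2)\ \text{ for tame data}.
\end{equation}
The second estimate is uniform along convergent sequences.

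A pair $(g,g')$ of locally H\"older functions on a strip is \emph{controlled} if $\delta g-g'\delta Z=O(|y-x|^{2\alpha})$ locally uniformly. For $\Xi=g\,\delta U+g'\UU$ we have
\[
\Xi(x,y)-\Xi(x,w)-\Xi(w,y)=-(\delta g-g'\delta Z)(x,w)\,\delta U(w,y)-\delta g'(x,w)\,\UU(w,y).
\]
Since $3\alpha>1$, the sewing lemma \cite{Gub}, \cite[Lemma 4.2]{FH} shows that the Riemann sums of $\Xi$ converge locally uniformly. Their limit $I(t,x)=\int_0^xg\,dU$ is continuous, linear in $(g,g')$, and satisfies on every interval and for every set of times
\begin{equation}\label{eq:sewing}
[\delta I-g\,\delta U-g'\UU]_{3\alpha}\lesssim[\delta g-g'\delta Z]_{2\alpha}[U]_\alpha+\|g'\|\,[\UU]_{2\alpha}.
\end{equation}
We define $g\diamond\partial_xU=\partial_xI$. This is the ordinary product if $U$ is smooth in $x$ and $\UU$ is the ordinary iterated integral. By \eqref{eq:sewing}, the Riemann sums converge uniformly on sets where the norms are bounded. So $I$ is continuous under locally uniform convergence of $(g,g',U,\UU)$ with bounded local norms.

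\subsection{Schauder Estimates}
We invert $\LL$ approximately, discarding at the point $z$ all scales above $\ve r_z$. The proof is in Appendix \ref{app:schauder}.

\begin{lemma}\label{lem:schauder}
Let $\ve\in(0,1/3]$ and $\rho=\rho(z)=\ve r_z$. There are linear maps $\KK,\RE$, acting on continuous functions $I$ on $[0,T]\times\RR$ with locally finite seminorms $[I]_\alpha$, such that
\[
\LL\KK I=\partial_xI+\RE I,\qquad\KK I(0)=0,
\]
and the following holds. For locally H\"older $I'$ put
\[
N_z(I,I')=[\delta I-I'\delta U]_{2\alpha;z,3\rho}+\|I'\|_{z,3\rho}\big([U]_{\alpha;z,3\rho}+[Z]_{\alpha;z,3\rho}\big).
\]
Then, with norms taken at $(z,\rho)$ and constants depending only on $\alpha$,
\begin{gather*}
\rho^{-1}\|\KK I\|+\|\partial_x\KK I\|+\rho\|\RE I\|+[\delta\partial_x\KK I-I'\delta Z]_{2\alpha}\lesssim N_z(I,I'),\\
|\KK I(t,z)-\KK I(s,z)|\lesssim N_z(I,I')\,|t-s|^{1/2}.
\end{gather*}
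\end{lemma}

\subsection{Classical Parabolic Equations}
Consider
\begin{equation}\label{eq:H}
\HH=\partial_t-\hh a\,\partial_y^2-b\,\partial_y-c,\qquad\hh\le a\le2,
\end{equation}
with locally H\"older coefficients. Solutions of $\HH v=0$ are understood to be of class $C^{1,2}$. We use the weak maximum principle on bounded domains, the interior Schauder estimates, and the solvability of the Dirichlet problem on rectangles with continuous boundary values and H\"older right-hand side \cite[Chapters 2, 3]{Fri}. We also need three further facts. Their constants depend only on $\alpha$ and on the H\"older norms of the coefficients.
\begin{enumerate}
\item[(C1)] \cite[Chapter 3, \S7]{Fri}. A bounded open interval $J$ has a Green function $\Gamma_J(t,y;s,z)\ge0$. It is continuous for $s<t$ and $y,z\in J$, and it solves $\HH\Gamma_J=0$ in $(t,y)$. For $g\in C_c(J)$, the function $\int\Gamma_J(t,y;s,z)g(z)dz$ is the solution with value $g$ at time $s$ and zero lateral values.
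\item[(C2)] \cite[Chapter IV, \S\S11--14]{LSU}. If the coefficients are bounded and globally H\"older, there is a fundamental solution $\Gamma^\circ$ for the Cauchy problem, continuous for $s<t$. For $0<t-s\le1$ and $k=0,1$,
\begin{gather*}
|\partial_y^k\Gamma^\circ(t,y;s,z)|\le C(t-s)^{-k/2}p_{C(t-s)}(y-z),\\
|\Gamma^\circ(t,y;s,z)-p_{a(s,z)(t-s)}(y-z)|\le C(t-s)^{\alpha/2}p_{C(t-s)}(y-z).
\end{gather*}
\item[(C3)] \cite{KS}. A nonnegative solution on $(-1,1)^2$ satisfies $v(0,0)\le C\inf_{|y|\le1/2}v(1/2,y)$.
\end{enumerate}

\section{The Local KPZ Equation}\label{sec:kpz}

The following notion of solution involves only local regularity.

\begin{definition}\label{def:sol}
Let $\tau\in(0,T]$. A continuous function $h\colon(0,\tau)\times\RR\to\RR$ is a \emph{solution on $(0,\tau)$} with data $\DD$ if $u=h-U$ is differentiable in $x$, the pair $(\partial_xu,f+\partial_xu)$ is controlled, and, in the sense of distributions,
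\begin{equation}\label{eq:u}
\LL u=\partial_xA+\partial_xu\diamond\partial_xU+\hh(\partial_xu)^2 .
\end{equation}
A Radon measure $\mu$ is the \emph{trace} of $h$ if $e^{h(t,x)}dx\to\mu$ vaguely as $t\downarrow0$.
\end{definition}

This is a local version of the paracontrolled formulation. Let $\mathcal Y_{kpz}$ be the space of enhanced noises of \cite[Definition 3.2]{PR}. It has a regularity exponent $\alpha$ and a polynomial growth exponent, which we call $\fa$. We use the numbering of the arXiv version of \cite{PR}. The next result is proved in Appendix \ref{app:data}.

\begin{proposition}\label{prop:data}
Let $0\le\fa<\alpha$. There is a continuous map $\YY\mapsto\DD(\YY)$ from $\mathcal Y_{kpz}$ to tame data, with $\omega(z)\lesssim(1+\|\YY\|)^2\jb z^{\fa-\alpha}$. Every paracontrolled solution in the sense of \cite[Definition 3.3]{PR} is a solution on $(0,T)$ with data $\DD(\YY)$, and is continuous up to $t=0$. If $\YY$ is built from a spatially smooth noise $\theta$ and the renormalisation constant $c_0$, then \eqref{eq:u} reads $\LL h=\hh(\partial_xh)^2+\theta-c_0$.
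\end{proposition}

The standing assumption of \cite{PR} implies $\fa<(5\alpha-2)/6<\alpha$. By \cite[Theorem 3.6]{PR}, space-time white noise almost surely lifts to an element of $\mathcal Y_{kpz}$ for every $\alpha<1/2$ and $\fa>0$, and this lift is a limit of renormalised smooth approximations. Hence \emph{white noise almost surely gives tame data}.

\subsection{A Change of Variables}
Until Section \ref{sec:opt} the data are admissible. We look for a new coordinate $\phi$ that absorbs the singular drift, and a function $G$ that absorbs the singular forcing.

\begin{proposition}\label{prop:chart}
There are locally H\"older functions $\phi,G,e_0,e_1$ on $[0,T]\times\RR$ with the following properties.
\begin{enumerate}
\item $\phi(0,x)=x$, $G(0)=0$, $|\partial_x\phi-1|\le\frac14$, $|\phi(t,x)-x|\le\frac14r_x$, and $|\phi(t,x)-\phi(s,x)|\le C|t-s|^{1/2}$.
\item The pairs $(\partial_x\phi,\partial_x\phi)$ and $(\partial_xG,f+\partial_xG)$ are controlled, and
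\[
\LL\phi=\partial_x\phi\diamond\partial_xU+e_0,\qquad\LL G=\partial_xA+\partial_xG\diamond\partial_xU+e_1 .
\]
\item With norms at $(z,r_z)$,
\[
\|\partial_x\phi-1\|+\|G\|+r_z\|\partial_xG\|+r_z\|e_0\|+r_z^2\|e_1\|\le C\sup_{B(z,1)}\omega .
\]
\end{enumerate}
The constant $C$ and the local norms of the controlled pairs are bounded in terms of $\sup\omega$.
\end{proposition}

\begin{proof}
Let $\rho=\ve r_z$, where $\ve\le1/3$ will be chosen small in terms of $\sup\omega$. At $(z,3\rho)$ we have
\[
[U]_\alpha+[Z]_\alpha+[\UU]_{2\alpha}\le(3\ve)^\alpha\omega(z)\le1 .
\]
For $m\in\{0,1\}$ let $E_m$ be the Banach space of pairs with finite norm
\[
\|(g,g')\|_m=\sup_z\rho(z)^m\Big(\|g\|_{z,\rho}+\hh\|g'\|_{z,\rho}+[\delta g-g'\delta Z]_{2\alpha;z,\rho}\Big).
\]
Replacing the radius $\rho$ by $3\rho$ gives an equivalent norm, uniformly in $\ve$. Indeed, increments with $|y-x|\le\rho(x)$ are covered by the norm at $x$, and the others by the supremum norms and the bound on $Z$. So \eqref{eq:sewing} gives
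\[
\rho^mN_z\Big(\int g\,dU,g\Big)\lesssim\ve^\alpha\omega(z)\|(g,g')\|_m .
\]
By Lemma \ref{lem:schauder}, the linear map $\mathcal T(g,g')=(\partial_x\KK\int g\,dU,\,g)$ has norm at most $\hh+C\ve^\alpha\sup\omega$ on $E_m$. This is at most $\frac34$ for small $\ve$.

Put $(A_0,f_0)=(U,1)$ and $(A_1,f_1)=(A,f)$. Then $\rho^mN_z(A_m,f_m)\lesssim\ve^\alpha\omega(z)$, so $(\partial_x\KK A_m,f_m)$ has norm $O(1)$ in $E_m$. The equation
\[
(g,g')=(\partial_x\KK A_m,f_m)+\mathcal T(g,g')
\]
therefore has a solution of norm $O(1)$. Set $I_m=A_m+\int g\,dU$, $W_m=\KK I_m$ and $e_m=\RE I_m$. Then $g=\partial_xW_m$, $g'=f_m+\partial_xW_m$, and
\[
\LL W_m=\partial_xA_m+\partial_xW_m\diamond\partial_xU+e_m,\qquad\rho^mN_z(I_m,g')\lesssim\ve^\alpha\omega(z).
\]
Lemma \ref{lem:schauder} now gives, at $(z,\rho)$,
\[
\rho^{m-1}\|W_m\|+\rho^m\|\partial_xW_m\|+\rho^{m+1}\|e_m\|\lesssim\ve^\alpha\omega(z),
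\]
as well as $|W_0(t,z)-W_0(s,z)|\lesssim|t-s|^{1/2}$. Take $\phi=x+W_0$ and $G=W_1$. Property (1) holds for small $\ve$. Property (2) holds because the pair $(1,0)$ has integral $\delta U$. Property (3) follows by covering $B(z,r_z)$ with $O(1/\ve)$ intervals of radius comparable to $\rho$.
\end{proof}

We call $(\phi,G,e_0,e_1)$ a \emph{chart}. Only properties (1)--(3) will be used, and in (3) we may replace $\omega$ by a larger bounded function, vanishing at infinity in the tame case. By (1), the map $\Phi(t,x)=(t,\phi(t,x))$ is bi-Lipschitz for the parabolic distance. We write $\hat g=g\circ\Phi^{-1}$, and we define
\begin{equation}\label{eq:coeff}
a=(\partial_x\phi)^2\circ\Phi^{-1},\qquad b=(\partial_xG\,\partial_x\phi-e_0)\circ\Phi^{-1},\qquad c=\big(\hh(\partial_xG)^2-e_1\big)\circ\Phi^{-1}.
\end{equation}
In the new coordinate, controlled solutions become classical.

\begin{lemma}\label{lem:change}
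Let $k$ be continuous and $\ell$ locally H\"older on $(0,\tau)\times\RR$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\partial_xk,\partial_xk)$ is controlled and $\LL k=\partial_xk\diamond\partial_xU+\ell$.
\item[(ii)] $\hat k\in C^{1,2}$ and $\partial_t\hat k-\hh a\,\partial_y^2\hat k+\hat e_0\,\partial_y\hat k=\hat\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
All estimates in this proof are locally uniform. Put $q=\partial_xk/\partial_x\phi=\partial_y\hat k\circ\Phi$. Under (ii), the Schauder estimates show that $q$ is locally H\"older and locally Lipschitz in $x$. So $(\partial_xk,\partial_xk)=q\,(\partial_x\phi,\partial_x\phi)$ is controlled in both cases.

Let the superscript $\lambda$ denote convolution in $x$ with a standard mollifier $\varphi_\lambda$ of width $\lambda$. If $(g,g)$ is controlled, then \eqref{eq:sewing} gives $(g\diamond\partial_xU)^\lambda=gM_\lambda+O(\lambda^{3\alpha-1})$, where
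\[
M_\lambda(t,x)=\int(\partial\varphi_\lambda)(x-y)\,(\delta U+\UU)(x,y)\,dy=O(\lambda^{\alpha-1})
\]
does not depend on $g$. We apply this to $g=\partial_xk$ and to $g=\partial_x\phi$. Whenever $q_\lambda=q+O(\lambda^{2\alpha})$, we obtain
\begin{equation}\label{eq:cancel}
(\partial_xk\diamond\partial_xU)^\lambda-q_\lambda\,(\partial_x\phi\diamond\partial_xU)^\lambda=O(\lambda^{3\alpha-1})\longrightarrow0 .
\end{equation}
The function $\phi^\lambda$ is smooth in $x$ and, by its equation, $C^1$ in $t$.

\emph{(ii) implies (i).} Let $k_\lambda=\hat k(t,\phi^\lambda)$ and $q_\lambda=\partial_y\hat k(t,\phi^\lambda)=q+O(\lambda)$. The chain rule gives
\[
\LL k_\lambda=\partial_t\hat k(t,\phi^\lambda)-\hh(\partial_x\phi^\lambda)^2\partial_y^2\hat k(t,\phi^\lambda)+q_\lambda\LL\phi^\lambda .
\]
By \eqref{eq:cancel} and (ii), $\LL k_\lambda-(\partial_xk\diamond\partial_xU)^\lambda\to\ell$. Since $k_\lambda\to k$, this proves (i).

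\emph{(i) implies (ii).} Subtracting the expansions of the two controlled pairs gives
\[
\partial_xk(t,y)-q(t,x)\partial_x\phi(t,y)=O(|y-x|^{2\alpha}).
\]
Hence $q_\lambda:=\partial_xk^\lambda/\partial_x\phi^\lambda=q+O(\lambda^{2\alpha})$. Define $\kappa_\lambda\in C^{1,2}$ and $a_\lambda$ by $k^\lambda=\kappa_\lambda(t,\phi^\lambda)$ and $(\partial_x\phi^\lambda)^2=a_\lambda(t,\phi^\lambda)$. By the chain rule and \eqref{eq:cancel},
\[
\big(\partial_t\kappa_\lambda-\hh a_\lambda\partial_y^2\kappa_\lambda\big)(t,\phi^\lambda)=\LL k^\lambda-q_\lambda\LL\phi^\lambda\longrightarrow\ell-qe_0 .
\]
Moreover $\kappa_\lambda\to\hat k$ and $a_\lambda\to a$.

Let $Q$ be a compact rectangle in $(0,\tau)\times\RR$. Let $\kappa$ be the classical solution of $\partial_t\kappa-\hh a\partial_y^2\kappa=\hat\ell-\hat q\hat e_0$ in $Q$ that equals $\hat k$ on the parabolic boundary. On a compact rectangle $Q'$ in the interior of $Q$ we have $(\partial_t-\hh a_\lambda\partial_y^2)(\kappa_\lambda-\kappa)\to0$ uniformly. By the maximum principle and a passage to the limit, $\sup_{Q'}|\hat k-\kappa|$ is attained on the parabolic boundary of $Q'$. Letting $Q'$ increase to $Q$ gives $\hat k=\kappa$, which proves (ii).
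\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\HH$ be the operator \eqref{eq:H} with coefficients \eqref{eq:coeff}. The formula
\begin{equation}\label{eq:corr}
h=U+G+\log v\circ\Phi
\end{equation}
is a bijection between solutions $h$ on $(0,\tau)$ and positive solutions of $\HH v=0$ on $(0,\tau)\times\RR$. If $v(t,y)dy\to\nu$ vaguely as $t\downarrow0$, then $h$ has trace $\mu=e^{U(0)}\nu$. The operator $\HH$ satisfies Assumption \ref{ass:H}, with $\varpi\to0$ at infinity if the data are tame.
\end{proposition}

\begin{proof}
Put $k=h-U-G$. Subtracting the equation for $G$, we see that $h$ is a solution if and only if $k$ satisfies (i) of Lemma \ref{lem:change} with $\ell=\hh(\partial_xG+\partial_xk)^2-e_1$. The corresponding equation (ii) is
\[
\partial_t\hat k=\hh a\big(\partial_y^2\hat k+(\partial_y\hat k)^2\big)+b\,\partial_y\hat k+c,
\]
that is, $\HH e^{\hat k}=0$. In both directions $\ell$ is locally H\"older: by definition if $h$ is a solution, and by the Schauder estimates if $\HH e^{\hat k}=0$.

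For $\psi\in C_c(\RR)$ we have $\int\psi e^{h(t)}dx=\int\psi_t\,v(t)\,dy$, where $\psi_t=(\psi e^{U+G}/\partial_x\phi)\circ\Phi^{-1}(t,\cdot)$. As $t\downarrow0$, $\psi_t\to\psi e^{U(0)}$ uniformly, with supports in a fixed compact set. This identifies the trace. The last claim follows from (1) and (3) of Proposition \ref{prop:chart}, with $\varpi(z)=C\sup_{B(z,4)}\omega$.
\end{proof}

\subsection{Existence}
If $\mu=e^{U(0)}\nu$, then \eqref{eq:growthU} shows that
\begin{equation}\label{eq:sameT}
T_*(\mu)>0\iff T_*(\nu)>0,\qquad\text{and}\qquad T_*(\mu)=T_*(\nu)\ \text{ for tame data}.
\end{equation}
Let $\Gamma$ be the Green function of $\HH$ constructed in Section \ref{sec:linear}, and put $v_\nu(t,y)=\int\Gamma(t,y;0,z)\nu(dz)$.

\begin{proposition}\label{prop:exist}
Let $\mu\ne0$ and $T_*(\mu)>0$. There is a solution with trace $\mu$ on some interval $(0,\tau)$. For tame data we can take $\tau=T_*(\mu)\wedge T$. If $\mu=e^{\bar h}dx$ with $\bar h$ continuous, then $h(t)\to\bar h$ locally uniformly as $t\downarrow0$.
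\end{proposition}

\begin{proof}
Take $\nu=e^{-U(0)}\mu$ and $v=v_\nu$ in \eqref{eq:corr}. The claims follow from Proposition \ref{prop:linexist}, Proposition \ref{prop:reduction} and \eqref{eq:sameT}.
\end{proof}

\subsection{Uniqueness}
We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\DD$ be admissible and $\tau\in(0,T]$.
\begin{enumerate}
\item Every solution on $(0,\tau)$ has a trace $\mu$, with $\mu\ne0$ and $T_*(\mu)>0$. Two solutions on $(0,\tau)$ with the same trace coincide.
\end{enumerate}
Suppose in addition that $\DD$ is tame, as is almost surely the case for space-time white noise.
\begin{enumerate}
\item[(2)] A nonzero Radon measure $\mu$ is the trace of a solution $h$ on $(0,\tau)$ if and only if $T_*(\mu)\ge\tau$. In that case $e^h=\int e^{h^z}\mu(dz)$, where $h^z$ is the solution with trace $\delta_z$.
\item[(3)] Let $\bar h\in C(\RR)$. There is a solution on $(0,\tau)$ that extends continuously to $t=0$ with value $\bar h$ if and only if
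\[
\int e^{\bar h(x)-x^2/2t}\,dx<\infty\qquad\text{for all }t<\tau .
\]
Such a solution is unique.
\item[(4)] Let $\DD^n\to\DD$, and let $h^n,h$ be corresponding solutions on $(0,\tau)$ with traces $\mu_n,\mu$. Then $h^n\to h$ locally uniformly on $(0,\tau)\times\RR$ if and only if $\mu_n\to\mu$ vaguely and
\begin{equation}\label{eq:moment}
\sup_n\int e^{-x^2/2t}\mu_n(dx)<\infty\qquad\text{for all }t<\tau .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h$ be a solution and define $v>0$ by \eqref{eq:corr}. By Theorem \ref{thm:widder}, $v$ has a vague limit $\nu$ at time zero and $v=v_\nu$. In particular $\nu\ne0$. Moreover $T_*(\nu)>0$, and $T_*(\nu)\ge\tau$ in the tame case. With Proposition \ref{prop:reduction} and \eqref{eq:sameT}, this gives (1) and the necessity in (2). Sufficiency is Proposition \ref{prop:exist}, and the integral formula holds because $v_\nu$ is linear in $\nu$. Statement (3) follows, since a solution that is continuous up to $t=0$ has trace $e^{\bar h}dx$.

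For (4), choose charts for $\DD^n$ as in Proposition \ref{prop:chart}. Their bounds are uniform in $n$. So all estimates of Section \ref{sec:linear} hold uniformly for the operators $\HH^n$. Let $v^n$ correspond to $h^n$, and put $\nu_n=e^{-U^n(0)}\mu_n$. By \eqref{eq:growthU}, condition \eqref{eq:moment} is equivalent to the same condition for $\nu_n$. If $h^n\to h$, then $v^n(t,0)$ is bounded for each $t<\tau$, and \eqref{eq:moment} follows from the lower bound \eqref{eq:lower}. We may therefore assume \eqref{eq:moment} in both directions.

Take any subsequence. By the Arzel\`a--Ascoli theorem, along a further subsequence the charts converge locally uniformly, together with $\partial_x\phi^n$ and $\partial_xG^n$. The limit is a chart for $\DD$, by the continuity of the rough integral. We may also assume that $\mu_n\to\tilde\mu$ vaguely, so that $\nu_n\to\tilde\nu=e^{-U(0)}\tilde\mu$.

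By \eqref{eq:upper}, the functions $v^n=v_{\nu_n}$ are locally bounded on $(0,\tau)\times\RR$, uniformly in $n$. By the Schauder estimates, a subsequence converges locally uniformly to a solution $v\ge0$ of the limit equation. Estimate \eqref{eq:trace} passes to the limit and shows that $v(t,y)dy\to\tilde\nu$ as $t\downarrow0$. Hence $v=v_{\tilde\nu}$ by Theorem \ref{thm:widder}.

If $\mu_n\to\mu$, then $\tilde\mu=\mu$. So $v$ is the positive function corresponding to $h$, and $h^n\to h$ along the subsequence. Conversely, if $h^n\to h$, then $v$ corresponds to $h$, and therefore $\tilde\mu=\mu$. Since the first subsequence was arbitrary, (4) follows.
\end{proof}

\subsection{Optimality}\label{sec:opt}
The conditions on the initial data in Theorem \ref{thm:main} are necessary and sufficient. We now discuss the conditions on $\DD$. For a smooth function $V(x)$, take $U=Z=\UU=f=0$ and $\partial_xA=V$. The equation becomes
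\[
\LL h=\hh(\partial_xh)^2+V,\qquad\text{and}\qquad\omega(z)\le2r_z^2\sup_{B(z,r_z)}|V| .
\]

\begin{example}
Uniqueness can fail if $\omega$ grows like an arbitrarily small power. This phenomenon is classical, see \cite{Mur}. Let $H=\jb x^{2+\ve}$ and $V=-\hh\partial_x^2H-\hh(\partial_xH)^2$. Then $\omega(z)=O(\jb z^{2\ve})$, and $h=H$ is a solution. By Feller's test, the diffusion $d\gamma=\partial_xH(\gamma)dt+dW$ explodes. Its survival probability $v(t,x)$ is a positive solution of $\LL v=\partial_xH\,\partial_xv$ with initial value $1$. By the Markov property, $v$ is not identically $1$ on any strip. So $H+\log v$ is a second solution with initial value $H$.
\end{example}

\begin{example}
Statement (2) can fail for admissible data that are not tame. For $V=-x^2/2$ the function $\omega$ is bounded, and $h=(x^2+t)/2$ is a solution for all times. Its trace has $T_*=1$.
\end{example}

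We have not studied logarithmic growth of $\omega$. Finally, the initial condition has to be imposed on $e^h$ rather than on $h$. For $V=0$, both $0$ and $\log(1+p_t)$ are solutions that tend to $0$ in $L^1_{\rm loc}$ as $t\downarrow0$.

\section{Linear Equations with Unbounded Coefficients}\label{sec:linear}

In this section $\HH$ is an operator of the form \eqref{eq:H} on $[0,T]\times\RR$.

\begin{assumption}\label{ass:H}
We have $a(0,\cdot)=1$, and there is a bounded function $\varpi$ such that
\[
\|a-1\|_{z,r_z}+r_z\|b\|_{z,r_z}+r_z^2\|c\|_{z,r_z}\le\varpi(z),\qquad z\in\RR .
\]
\end{assumption}

We speak of the \emph{tame case} if $\varpi\to0$ at infinity. By enlarging $\varpi$ we may assume that it is continuous. We extend the coefficients constantly in time beyond $T$. Constants depend only on $\alpha$, $T$, $\varpi$ and the parameters named in each statement.

Under the scaling $(t,y)\mapsto(s+r_z^2t,z+r_zy)$, the coefficients become bounded in H\"older norm on $\{|y|\le1\}$, uniformly in $(s,z)$. So (C2) and (C3) hold uniformly at scale $r_z$. Let $\Gamma_N=\Gamma_{(-N,N)}$. By the maximum principle, $\Gamma_N$ increases with $N$. We denote its limit by $\Gamma\in[0,\infty]$.

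\subsection{Bounds on the Green Function}
We start with Gaussian supersolutions. Call $(\sigma,t_1)\in(0,\infty)^2$ a \emph{good pair} if there are $\lambda\in(1,\sigma/t_1)$ and $C_1\ge0$ such that, for every $s$, the function
\[
S(t,y)=\exp\big(\theta y^2+C_1(t-s)\big),\qquad\theta=\frac1{2(\sigma-\lambda(t-s))},
\]
satisfies $\HH S\ge0$ on $[s,s+t_1]\times\RR$.

\begin{lemma}\label{lem:super}
For every $\sigma\in(0,1]$ there is a good pair $(\sigma,t_1)$. In the tame case every pair with $t_1<\sigma$ is good.
\end{lemma}

\begin{proof}
We compute
\[
\HH S/S=2(\lambda-a)\theta^2y^2+C_1-a\theta-2\theta by-c .
\]
If $\sigma\le1$, then $\theta\ge\hh$, and so $|2\theta by|+|c|\le C\theta^2(1+y^2)$. Take $\lambda=2+C$, then $t_1=\sigma/2\lambda$, and then $C_1$ large. In the tame case take any $\lambda\in(1,\sigma/t_1)$. Then $\theta$ stays in a compact subset of $(0,\infty)$, and $\HH S/S=2(\lambda-1)\theta^2y^2+C_1+o(y^2)$ as $|y|\to\infty$. This is nonnegative everywhere for large $C_1$.
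\end{proof}

Put $w_\sigma(z)=\jb z^3e^{-z^2/2\sigma}$.

\begin{lemma}\label{lem:green}
Let $(\sigma,t_1)$ be good, and let $R\ge1$ and $\eta>0$. For $|y|\le R$ and $z\in\RR$,
\begin{equation}\label{eq:upper}
\Gamma(t,y;s,z)\le Cw_\sigma(z)\qquad\text{if }\eta\le t-s\le t_1,
\end{equation}
and for $0<t\le t_1$,
\begin{equation}\label{eq:small}
\big|\Gamma(t,y;0,z)-\one_{|z|\le R+1}\,p_t(y-z)\big|\le Ct^{\alpha/2}\one_{|z|\le R+1}\,p_{Ct}(y-z)+Ct\,w_\sigma(z).
\end{equation}
Moreover there is $\vartheta_0>0$ such that, for all $\vartheta\in(0,\vartheta_0]$, all $s,z$ and all $N\ge|z|+2$,
\begin{equation}\label{eq:diag}
\Gamma_N(s+\vartheta^2r_z^2,y;s,z)\ge1\qquad\text{for }y\in B(z,\vartheta r_z).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(s,z)$, let $N\ge|z|+2$, and write $r=r_z$. Continue the coefficients constantly in $y$ outside $B(z,r)$, and let $\Gamma^\circ$ be the fundamental solution of the resulting operator. By scaling, (C2) holds for $t-s\le r^2$, with $((t-s)/r^2)^{\alpha/2}$ in place of $(t-s)^{\alpha/2}$. Let
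\[
\chi(t,y)=\chi_0\big((t-s)/r^2,(y-z)/r\big),
\]
where $\chi_0\in C_c^\infty((-1,1)^2;[0,1])$ equals $1$ on $[-\hh,\hh]^2$.

Let $g$ be a continuous probability density supported in $B(z,r/4)$. Put
\[
V=\int\Gamma^\circ(\cdot\,;s,w)g(w)dw,\qquad D=\int\Gamma_N(\cdot\,;s,w)g(w)dw-\chi V .
\]
The function $D$ vanishes at $t=s$ and at $y=\pm N$. Where a derivative of $\chi$ is nonzero, (C2) gives $|V|+r|\partial_yV|\le C/r$. Hence $|\HH D|\le Cr^{-3}\one_Q$, with $Q=[s,s+r^2]\times B(z,r)$.

On the other hand, $\HH((t-s)S)\ge S$ for $t-s\le t_1$. On $Q$ we have $S\ge e^{(z^2-2)/2\sigma}$, because $|z|r\le1$. The maximum principle therefore gives $|D|\le C(t-s)w_\sigma(z)S$. Letting $g\to\delta_z$, we obtain
\begin{equation}\label{eq:param}
\big|\Gamma_N(t,y;s,z)-\chi(t,y)\Gamma^\circ(t,y;s,z)\big|\le C(t-s)\,w_\sigma(z)\,S(t,y),\qquad0<t-s\le t_1 .
\end{equation}
The same bound holds for $\Gamma$.

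If $|y|\le R$, then $S$ is bounded, and $\chi=0$ unless $|z|\le R+1$. With (C2), this gives \eqref{eq:upper}. It also gives \eqref{eq:small}, because $a(0,z)=1$, and because $(1-\chi)p_t(y-z)\le Ct$ for $s=0$ and $|z|\le R+1$.

For \eqref{eq:diag}, use a good pair with $\sigma=1$ and take $\vartheta$ small. At the points in question $\chi=1$ and $S\le Ce^{z^2/2}$. By \eqref{eq:param} and (C2),
\[
\Gamma_N\ge r^{-1}\big(C^{-1}\vartheta^{-1}-C\vartheta^{\alpha-1}-C\vartheta^2\big),
\]
which is at least $1$ for small $\vartheta$.
\end{proof}

The next lemma transports positivity over long distances, with the sharp Gaussian cost.

\begin{lemma}\label{lem:spread}
Let $\eta,\vartheta\in(0,1)$ and $R\ge1$. There is a function $E$, with $E(z)\le C\jb z^2$ and with $E(z)=o(z^2)$ in the tame case, for which the following holds. Let $0\le s<t\le T$, $t-s\ge\eta$, $|y|\le R$ and $z\in\RR$. If $v\ge0$ solves $\HH v=0$ on $[s,t]\times B(0,|z|+R+3)$, then
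\begin{equation}\label{eq:spread}
v(t,y)\ge\exp\Big(-\frac{z^2}{2(t-s)}-E(z)\Big)\inf_{B(z,\vartheta r_z)}v(s,\cdot).
\end{equation}
Moreover
\begin{equation}\label{eq:lower}
\Gamma(t,y;s,z)\ge\exp\Big(-\frac{z^2}{2(t-s)}-E(z)\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\gamma$ be an affine path on $[s_0,s_1]$ with velocity $\beta$, and let $r\le1$. Suppose that $v\ge0$ is a solution on the tube $\{|y-\gamma_t|\le r\}$, and that $v\ge m$ on its bottom. We claim that
\begin{equation}\label{eq:tube}
v(s_1,\gamma_{s_1})\ge m\exp\Big(-|\beta|r-\int_{s_0}^{s_1}\Lambda\Big),\qquad\Lambda(t)=\frac{\beta^2}2+\frac4{r^2}+C\big(\beta^2+\jb{\gamma_t}^2\big)\sup_{B(\gamma_t,1)}\varpi .
\end{equation}
Put $\zeta=y-\gamma_t$, $q=1-\zeta^2/r^2$ and $F=m\exp(-|\beta|r-\beta\zeta-\int_{s_0}^t\Lambda)$. With $d=(1-a)\beta+b$ we have
\[
-\HH(Fq^2)/F=\hh a\,\partial_\zeta^2(q^2)+d\,\partial_\zeta(q^2)+\big(\Lambda-\beta^2+\hh a\beta^2-b\beta+c\big)q^2 .
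\]
Using $(\partial_\zeta q)^2=4(1-q)/r^2$, Young's inequality and $1-2q\ge-q^2$, we find
\[
\hh a\,\partial_\zeta^2(q^2)+d\,\partial_\zeta(q^2)\ge\frac{2a}{r^2}(1-2q)-\frac{2d^2}aq^2\ge-\Big(\frac4{r^2}+4d^2\Big)q^2 .
\]
By Assumption \ref{ass:H}, the sum $\hh|1-a|\beta^2+|b\beta|+|c|+4d^2$ is at most the last term of $\Lambda$. So $\HH(Fq^2)\le0$. The function $Fq^2$ vanishes on the sides of the tube and is at most $m$ on its bottom. The maximum principle gives \eqref{eq:tube}.

\emph{Step 2.} Let $m$ be the infimum in \eqref{eq:spread}, and put $s'=s+\eta r_z/2$. Apply \eqref{eq:tube} with $r=\vartheta r_z$ to the paths from $(s,z)$ to $(s',w)$, for $w\in B(z,1)$. Here $|\beta|\le C\jb z$ and $\Lambda\le C\jb z^2$. Hence $v(s',\cdot)\ge me^{-C\jb z}$ on $B(z,1)$.

Next apply \eqref{eq:tube} with $r=1$ to the path from $(s',z)$ to $(t,y)$. Again $|\beta|\le C\jb z$, and
\[
\hh\beta^2(t-s')=\frac{(y-z)^2}{2(t-s')}\le\frac{z^2}{2(t-s)}+C\jb z .
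\]
This proves \eqref{eq:spread} with $E(z)$ replaced by $C\jb z+C\jb z^2\int_{s'}^t\sup_{B(\gamma_u,1)}\varpi\,du$. The integral is bounded. For large $|z|$ the path spends a time $O(L/|z|)$ in $[-L,L]$. So in the tame case the integral tends to $0$ as $|z|\to\infty$, uniformly in $s,t,y$.

\emph{Step 3.} Choose $\vartheta_1\le\vartheta_0$ with $\vartheta_1^2\le\eta/2$, and take $N$ large. Apply \eqref{eq:spread}, with parameters $\eta/2$ and $\vartheta_1$, to $\Gamma_N(\cdot\,;s,z)$ from time $s+\vartheta_1^2r_z^2$, and use \eqref{eq:diag}. The shift in time changes $z^2/2(t-s)$ by a bounded amount. This gives \eqref{eq:lower} after enlarging $E$.
\end{proof}

\subsection{A Representation Theorem}
Recall that $v_\nu(t,y)=\int\Gamma(t,y;0,z)\nu(dz)$. This is the increasing limit of the solutions $\int\Gamma_Ng_N\,d\nu$, where $g_N\in C_c(-N,N)$ increases to $1$. By the Schauder estimates, $v_\nu$ is a solution on every strip on which it is locally bounded.

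\begin{proposition}\label{prop:linexist}
Let $T_*(\nu)>0$. Then $v_\nu$ is a solution on some strip $(0,\tau)\times\RR$, and $v_\nu(t,y)dy\to\nu$ vaguely as $t\downarrow0$. In the tame case we can take $\tau=T_*(\nu)\wedge T$. If $\nu\ne0$, then $v_\nu>0$. If $\nu$ has a continuous density, then $v_\nu(t)$ converges to it locally uniformly.
\end{proposition}

\begin{proof}
Choose a good pair with $\sigma<T_*(\nu)$, so that $\int w_\sigma d\nu<\infty$. By \eqref{eq:upper}, $v_\nu$ is locally bounded on $(0,t_1]\times\RR$. In the tame case $t_1$ can be any number below $T_*(\nu)$. Positivity follows from \eqref{eq:lower}. For $\psi\in C_c(-R,R)$ and $t\le t_1$, integrating \eqref{eq:small} gives
\begin{equation}\label{eq:trace}
\Big|\int\psi\,v_\nu(t)\,dy-\int\psi\,d\nu\Big|\le C\big(\|P_t\psi-\psi\|_\infty+t^{\alpha/2}\|\psi\|_\infty\big)\int w_\sigma\,d\nu .
\end{equation}
This proves the vague convergence. The last claim also follows from \eqref{eq:small}.
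\end{proof}

Now let $v\ge0$ be any solution on $(t_0,\tau)\times\RR$, where $0\le t_0<\tau\le T$. For $t_0<s<t<\tau$ and $g\in C_c((-N,N);[0,1])$, the maximum principle gives
\begin{equation}\label{eq:min}
v(t,y)\ge\int\Gamma_N(t,y;s,z)\,g(z)\,v(s,z)\,dz .
\end{equation}
Fix $t_0<t_2<t_3<\tau$. We claim that there is $K\ge1$ such that, for every $s_0\in(t_0,t_2]$,
\begin{equation}\label{eq:apriori}
\sup_{s\in(t_0,t_2]}\int e^{-Kz^2}v(s,z)\,dz<\infty,\qquad\sup_{s\in[s_0,t_2]}\ \sup_{z\in\RR}e^{-Kz^2}v(s,z)<\infty .
\end{equation}
The first bound follows from \eqref{eq:min} at the point $(t_3,0)$, monotone convergence and \eqref{eq:lower}. For the second, it suffices by continuity to consider $z$ with $r_z^2<\min(s_0-t_0,t_3-t_2)$. For such $z$, the Harnack inequality (C3) and \eqref{eq:spread} give
\[
v(s,z)\le C\inf_{B(z,r_z/2)}v(s+r_z^2/2,\cdot)\le Ce^{Kz^2}v(t_3,0),
\]
with $K$ independent of $s_0$.

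\begin{lemma}\label{lem:zero}
Let $v\ge0$ be a solution on $(t_0,\tau)\times\RR$. If $v(s_n)\to0$ in $L^1_{\rm loc}$ along some sequence $s_n\downarrow t_0$, then $v=0$.
\end{lemma}

\begin{proof}
Take $t_2$ and $K$ as in \eqref{eq:apriori}, and a good pair with $\sigma=1/(2K+2)$. Fix $t$ with $t_0<t\le\min(t_2,t_0+t_1)$, and let $s=s_n<t$. Choose $g_N\in C_c((-N-1,N+1);[0,1])$ equal to $1$ on $[-N,N]$.

Since $S\ge e^{(K+1)y^2}$, the second bound in \eqref{eq:apriori} gives $v\le C_se^{-N^2}S$ on $[s,t]\times\{\pm N\}$. By the maximum principle on $[s,t]\times[-N,N]$,
\[
v(t,y)\le\int\Gamma_{N+1}(t,y;s,z)\,g_N(z)\,v(s,z)\,dz+C_se^{-N^2}S(t,y).
\]
Let $N\to\infty$ and use \eqref{eq:upper}. This gives
\[
v(t,y)\le C\int\jb z^3e^{-(K+1)z^2}v(s_n,z)\,dz,
\]
with $C$ independent of $n$. The right-hand side tends to $0$, by the hypothesis and the first bound in \eqref{eq:apriori}.

So $v$ vanishes on a maximal interval $(t_0,t^*)$ with $t^*>t_0$. If $t^*<\tau$, then $v(t^*)=0$ by continuity. The same argument then applies from $t^*$, which contradicts maximality.
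\end{proof}

\begin{theorem}\label{thm:widder}
Let $v\ge0$ solve $\HH v=0$ on $(0,\tau)\times\RR$, with $\tau\le T$. Then $v(t,y)dy$ converges vaguely, as $t\downarrow0$, to a Radon measure $\nu$, and $v=v_\nu$. Moreover $T_*(\nu)>0$, and $T_*(\nu)\ge\tau$ in the tame case.
\end{theorem}

\begin{proof}
By \eqref{eq:apriori} there is a sequence $s_n\downarrow0$ along which $v(s_n,z)dz$ converges vaguely to some $\nu$. Since $\Gamma_N$ is continuous, we can let $s=s_n\to0$ in \eqref{eq:min}. Monotone convergence then gives $v\ge v_\nu$. In particular $v_\nu$ is a solution on $(0,\tau)\times\RR$, and \eqref{eq:lower} shows that
\[
\int\exp\Big(-\frac{z^2}{2t}-E(z)\Big)\nu(dz)\le v(t,0)<\infty
\]
for each $t<\tau$, with $E$ depending on $t$. This gives the claims on $T_*(\nu)$.

By Proposition \ref{prop:linexist}, $v_\nu(t,y)dy\to\nu$ vaguely. So the nonnegative solution $v-v_\nu$ tends to $0$ in $L^1_{\rm loc}$ along $s_n$. It vanishes by Lemma \ref{lem:zero}.
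\end{proof}

\appendix

\section{From Paracontrolled to Local Data}\label{app:data}

Here we prove Proposition \ref{prop:data}. Let $\CC^\gamma_w$ be the H\"older--Besov spaces with weight $w$, for the polynomial and subexponential weights of \cite{PR}. We write $\prec$ and $\circ$ for the paraproduct and the resonant product, and we use their standard estimates \cite[Lemma 2.8]{PR}.

We first recall how paraproducts act on increments (cf.\ \cite{GIP}). Let $|y-x|\le2$. For $V\in\CC^{\gamma-1}_w$ with $\gamma\in(0,1)$,
\begin{equation}\label{eq:prim}
\Big|\int_x^yV\Big|\lesssim w(x)|y-x|^\gamma .
\end{equation}
For $g\in\CC^\alpha_{w_1}$, $W\in\CC^\alpha_{w_2}$ and $V\in\CC^{\alpha-1}_{w_2}$,
\begin{equation}\label{eq:para}
\big|\big(\delta(g\prec W)-g\,\delta W\big)(x,y)\big|+\Big|\int_x^yg\prec V-g(x)\int_x^yV\Big|\lesssim w_1(x)w_2(x)|y-x|^{2\alpha}.
\end{equation}
To see this, omit the weights and put $d=|y-x|$. Estimate \eqref{eq:prim} follows by summing $|\int_x^y\Delta_jV|\lesssim(d\wedge2^{-j})2^{j(1-\gamma)}$ over $j$. The first term of \eqref{eq:para} is a sum of increments of the functions $(S_{j-1}g-g(x))\Delta_jW$. These increments are $O\big((1\wedge2^jd)(2^{-j}+d)^\alpha2^{-j\alpha}\big)$, and their sum is $O(d^{2\alpha})$ because $2\alpha<1$. For the second term, write $V=\partial_xW+\Delta_{-1}V$ with $W\in\CC^\alpha$. Then use $g\prec\partial_xW=\partial_x(g\prec W)-\partial_xg\prec W$, together with \eqref{eq:prim}.

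\begin{proof}[Proof of Proposition \ref{prop:data}]
\emph{Step 1: the data.} An element $\YY\in\mathcal Y_{kpz}$ is a limit of tuples built from spatially smooth noises. It provides a continuous function $Y$ and the trees with two, three and four leaves. We denote these by $Y_2,Y_3,Y_4$, where $Y_4$ is the sum of the two trees with four leaves. Let $Y_\bullet$ solve $\LL Y_\bullet=\partial_xY$ with $Y_\bullet(0)=0$, and write $X=\partial_xY$ and $X_i=\partial_xY_i$. Uniformly in time and with weight $\jb x^\fa$, the spatial regularities are as follows.
\[
\begin{array}{ccccc}
X&X_2&X_3,\ X_\bullet&X_4&X_\bullet\circ X\\ \hline
\alpha-1&2\alpha-1&\alpha&2\alpha&2\alpha-1
\end{array}
\]
Moreover $X_3$ and $X_4$ are H\"older in space-time with the same weight \cite[Lemma 2.11]{PR}. Define
\[
U=Y+Y_2+Y_3+Y_4,\qquad f=X_3+X_4,\qquad Z=X_\bullet+\tilde Z,
\]
where $\LL\tilde Z=\partial_x^2(U-Y)$ and $\tilde Z(0)=0$. Since $U-Y$ is bounded in $\CC^{2\alpha}$ with weight $\jb x^\fa$, so is $\tilde Z$, by the usual Schauder estimate. Put
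\begin{align*}
\UU(x,y)={}&\int_x^y\big(X_\bullet\prec X+X\prec X_\bullet+X_\bullet\circ X\big)-X_\bullet(x)\,\delta Y(x,y)\\
&+\int_x^y\delta X_\bullet(x,\cdot)\,d(U-Y)+\int_x^y\delta\tilde Z(x,\cdot)\,dU,
\end{align*}
where the last two terms are Young integrals. Finally let $A(t,x)=\int_0^xF(t)$, with
\[
F=X_3\prec X+X\prec X_3+X_2X_3+\hh X_3^2+(X+X_2+X_3)X_4+\hh X_4^2 .
\]
The algebraic identities of Definition \ref{def:data} hold by construction. For smooth noise, $\UU$ is the ordinary iterated integral, and \eqref{eq:u} is the classical renormalised equation rewritten in terms of $u=h-U$.

Since $3\alpha>1$, the distribution $F-f\prec X$ is bounded in $\CC^{2\alpha-1}$ with weight $\jb x^{2\fa}$. So \eqref{eq:prim} and \eqref{eq:para} give, for $|y-x|\le2$,
\[
|\delta U|+|\delta Z|\lesssim\jb x^\fa|y-x|^\alpha,\qquad|\UU|+|\delta A-f\delta U|\lesssim\jb x^{2\fa}|y-x|^{2\alpha}.
\]
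Hence $\omega(z)\lesssim\jb z^{\fa-\alpha}$. All operations above are bounded and either linear or bilinear in $\YY$. This gives the stated dependence on $\|\YY\|$, as well as continuity.

\emph{Step 2: the solutions.} A paracontrolled solution has the form $h=Y+Y_2+Y_3+h^P$, where
\begin{align*}
\LL h^P={}&\LL Y_4+X_3\prec X+X\prec X_3+X_2X_3+\hh X_3^2\\
&+(X+X_2+X_3)\partial_xh^P+\hh(\partial_xh^P)^2 .
\end{align*}
Put $u=h^P-Y_4=h-U$ and $g=\partial_xu$. Then
\begin{equation}\label{eq:upara}
\LL u=F+g\,\partial_xU+\hh g^2 .
\end{equation}
By the definition of a paracontrolled solution and \cite[Lemma 2.10]{PR}, we have $g=g'\prec X_\bullet+g^\sharp$ with $g'=X_3+\partial_xh^P=f+g$. Here $g'$ is locally H\"older for $t>0$. Moreover $g'\in\CC^\alpha$ and $g^\sharp\in\CC^{2\alpha}$, with a subexponential weight and locally uniformly in $t>0$. By \eqref{eq:para} and the regularity of $\tilde Z$, the pair $(g,g')$ is controlled.

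It remains to identify the product in \eqref{eq:upara}. It is defined through
\[
g\circ X=g'\,(X_\bullet\circ X)+C(g',X_\bullet,X)+g^\sharp\circ X,
\]
where $C$ is the commutator of \cite[Lemma 2.8]{PR}; all other terms are classical. Fix $t>0$, take smooth data $\YY^n\to\YY$, and put $g_n=g'\prec X^n_\bullet+g^\sharp$. For smooth data, both the paracontrolled product and $g_n\diamond\partial_xU^n$ equal the pointwise product $g_n\partial_xU^n$. The former converges to the product in \eqref{eq:upara}, by the paraproduct and commutator estimates. The latter converges to $g\diamond\partial_xU$, because $g_n\to g$ locally uniformly and the pairs $(g_n,g')$ have bounded local norms by \eqref{eq:para}. So \eqref{eq:upara} is \eqref{eq:u}.

Finally, the blow-up exponent of $h^P$ in $\CC^{1+\alpha}$ at time zero is below $(1+\alpha)/2$. Hence $h$ is continuous up to $t=0$, by \cite[Lemma 2.14]{PR}.
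\end{proof}

\section{Schauder Estimates}\label{app:schauder}

The estimate at a fixed scale is a simple instance of the dyadic argument in \cite[Section 5]{Hai14}. We then glue different scales together.

\begin{proof}[Proof of Lemma \ref{lem:schauder}]
All functions are extended by zero to $t<0$. Let $\chi\in C_c^\infty((-1,1)^2)$ equal $1$ near the origin, and put $K(t,x)=\one_{t>0}\,p_t(x)\chi(t,x)$. Then $\LL K=\delta_0+R$, with $R\in C_c^\infty$ supported in $\{t\ge0\}$. Let
\[
K_r(t,x)=r^{-1}K(t/r^2,x/r),\qquad R_r(t,x)=r^{-3}R(t/r^2,x/r).
\]
Fix $z$, and write $\rho=\rho(z)$ and $N=N_z(I,I')$. Note that $[I]_{\alpha;z,3\rho}\lesssim N$.

\emph{Step 1.} Let $r\in[\rho/2,2\rho]$. We prove the estimates of the lemma with $W=K_r*\partial_xI$ in place of $\KK I$, and with $R_r*\partial_xI$ in place of $\RE I$. On $B(z,\rho)$ these functions depend only on the values of $I$ over $B(z,3\rho)$. By scaling we may take $r=1$. The bound on $R*\partial_xI$ is then clear, since $\partial_xR$ is smooth and has zero spatial mean.

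Write $K=\sum_{n\ge0}K^n$, where
\[
K^n(t,x)=\one_{t>0}\,p_t(x)\big(\chi(4^nt,2^nx)-\chi(4^{n+1}t,2^{n+1}x)\big).
\]
The kernel $K^n$ is smooth, is supported in $[0,4^{-n}]\times B(0,2^{-n})$, and satisfies $|\partial_t^j\partial_x^kK^n|\lesssim2^{n(1+2j+k)}$. Its spatial derivatives annihilate functions of time alone. So $W^n=\partial_xK^n*I$ satisfies
\[
|\partial_t^j\partial_x^kW^n|\lesssim N2^{n(2j+k-1-\alpha)} .
\]
Summing over $n$, and splitting the sum where $2^{-n}$ equals the parabolic distance, we obtain $\|W\|+\|\partial_xW\|\lesssim N$ and $|W(t,x)-W(s,x)|\lesssim N|t-s|^{1/2}$ on $B(z,\rho)$.

For the remainder, fix $t$ and $x,y\in B(z,\rho)$, and put $d=|y-x|$ and $J=I-I'(t,x)U$. Since $\LL Z=\partial_x^2U$ and $Z(0)=0$, we have $Z=\partial_x^2K*U-R*Z$. Therefore
\[
\partial_xW-I'(t,x)Z=\sum_n\partial_x^2K^n*J+I'(t,x)\,R*Z .
\]
The last term has spatial Lipschitz constant $O(N)$. For $0\le s\le t$ and $w\in B(z,3\rho)$,
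\[
|J(s,w)-J(s,x)|\lesssim N\big(|w-x|+|t-s|^{1/2}\big)^{2\alpha}.
\]
If $2^{-n}\ge d$, this gives $|\partial_x^3K^n*J|\lesssim N2^{n(1-2\alpha)}$ on the segment from $(t,x)$ to $(t,y)$. So these terms contribute $O(Nd^{2\alpha})$ to the increment, because $2\alpha<1$.

If $2^{-n}<d$, the same bound gives $|\partial_x^2K^n*J(t,x)|\lesssim N2^{-2n\alpha}$. At the point $y$ we write
\[
J=\big(I-I'(t,y)U\big)+\big(I'(t,y)-I'(t,x)\big)U
\]
and obtain $|\partial_x^2K^n*J(t,y)|\lesssim N(2^{-2n\alpha}+d^\alpha2^{-n\alpha})$. These terms also sum to $O(Nd^{2\alpha})$. Hence $[\delta\partial_xW-I'\delta Z]_{2\alpha}\lesssim N$.

\emph{Step 2.} Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)=1$. Let $\psi_j(x)=\psi(4\int_0^x\rho^{-1}-j)$. Define $z_j$ by $4\int_0^{z_j}\rho^{-1}=j$, and put $\rho_j=\rho(z_j)$. Then $\psi_j$ is supported in $B(z_j,\rho_j)$ and $|\partial_x^k\psi_j|\lesssim\rho_j^{-k}$. Only boundedly many of these supports meet $B(z,\rho)$, and for those $\rho_j\in[\rho/2,2\rho]$. With $W_j=K_{\rho_j}*\partial_xI$, define
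\[
\KK I=\sum_j\psi_jW_j,\qquad\RE I=\sum_j\Big(\psi_j\,R_{\rho_j}*\partial_xI-\partial_x\psi_j\,\partial_xW_j-\hh\partial_x^2\psi_j\,W_j\Big).
\]
Then $\LL\KK I=\partial_xI+\RE I$ and $\KK I(0)=0$. Step 1 gives all the required bounds except the one on the remainder. For that one we write
\begin{align*}
(\delta\partial_x\KK I-I'\delta Z)(x,y)={}&\sum_j\psi_j(x)\,(\delta\partial_xW_j-I'\delta Z)(x,y)\\
&+\sum_j\Big(\delta\psi_j(x,y)\,\partial_xW_j(t,y)+\delta(\partial_x\psi_j\,W_j)(x,y)\Big).
\end{align*}
The first sum is bounded by Step 1, and the second is $O(N|y-x|/\rho)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Sepp\"al\"ainen, \emph{The Green's function of the parabolic Anderson model and the continuum directed polymer}, arXiv:2208.11255.

\bibitem{Aro} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968).

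\bibitem{AB} D. G. Aronson, P. Besala, \emph{Uniqueness of positive solutions of parabolic equations with unbounded coefficients}, Colloq. Math. 18 (1967).

\bibitem{BPSV} D. Becherer, N. Perkowski, Y. Sun, C. Villanueva Mariz, \emph{Viscosity solutions for singular HJB equations: BSDE representations and stochastic control}, arXiv:2609.13828.

\bibitem{BG} L. Bertini, G. Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. 183 (1997).

\bibitem{CD} L. Chen, R. C. Dalang, \emph{Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions}, Ann. Probab. 43 (2015).

\bibitem{DD} F. Delarue, R. Diel, \emph{Rough paths and 1d SDE with a time dependent distributional drift: application to polymers}, Probab. Theory Related Fields 165 (2016).

\bibitem{Fri} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

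\bibitem{FH} P. K. Friz, M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

\bibitem{Gub} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216 (2004).

\bibitem{GH} M. Gubinelli, M. Hofmanov\'a, \emph{Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space}, Comm. Math. Phys. 368 (2019).

\bibitem{GIP} M. Gubinelli, P. Imkeller, N. Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi 3 (2015).

\bibitem{GP17} M. Gubinelli, N. Perkowski, \emph{KPZ reloaded}, Comm. Math. Phys. 349 (2017).

\bibitem{GP18} M. Gubinelli, N. Perkowski, \emph{Energy solutions of KPZ are unique}, J. Amer. Math. Soc. 31 (2018).

\bibitem{Hai13} M. Hairer, \emph{Solving the KPZ equation}, Ann. of Math. 178 (2013).

\bibitem{Hai14} M. Hairer, \emph{A theory of regularity structures}, Invent. Math. 198 (2014).

\bibitem{HL} M. Hairer, C. Labb\'e, \emph{Multiplicative stochastic heat equations on the whole space}, J. Eur. Math. Soc. 20 (2018).

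\bibitem{IM} K. Ishige, M. Murata, \emph{Uniqueness of nonnegative solutions of the Cauchy problem for parabolic equations on manifolds or domains}, Ann. Scuola Norm. Sup. Pisa 30 (2001).

\bibitem{KPZ} M. Kardar, G. Parisi, Y.-C. Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. 56 (1986).

\bibitem{KS} N. V. Krylov, M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Mur} M. Murata, \emph{Non-uniqueness of the positive Cauchy problem for parabolic equations}, J. Differential Equations 123 (1995).

\bibitem{PR} N. Perkowski, T. C. Rosati, \emph{The KPZ equation on the real line}, Electron. J. Probab. 24 (2019); arXiv:1808.00354.

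\bibitem{SS} J. Sauer, R. Steele, \emph{Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime}, arXiv:2609.09096.

\bibitem{Wid} D. V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. 55 (1944).

\bibitem{ZZZ} X. Zhang, R. Zhu, X. Zhu, \emph{Singular HJB equations with applications to KPZ on the real line}, Probab. Theory Related Fields 183 (2022); arXiv:2007.06783.

\bibitem{Zvo} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974).

\end{thebibliography}

\end{document}
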